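\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\ot}{\otimes}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ns}[1]{_{\langle #1\rangle}}
\newcommand{\ps}[1]{^{(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{2-Traces, Periodic Maps, and Cyclic Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hassanzadeh, Khalkhali and Shapiro that a symmetric $2$-trace on a monoidal category takes the tensor powers of an algebra (resp.\ coalgebra) to a cyclic (resp.\ cocyclic) object. Every morphism of the cyclic category acts by the same formula, and one computation, with no case distinction, shows that this action respects composition. The monoidal category need not be strict or abelian, and the target category is arbitrary. We deduce the statements for contratraces and stable central pairs, and obtain Hopf cyclic modules as an example.
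\end{abstract}

\maketitle

\section{Introduction}

The Hopf cyclic cohomology of Connes and Moscovici \cite{CM}, like its version with coefficients \cite{HKRS}, rests on the fact that certain explicit operators satisfy the relations of Connes' cyclic category $\Lambda$. Hassanzadeh, Khalkhali and Shapiro \cite{HKS} explained this by a general theorem: if $F$ is a \emph{symmetric $2$-trace} on a monoidal category $\Cc$ and $A$ is a unital associative algebra in $\Cc$, then the objects $F(A^{\ot n+1})$ form a cyclic object. Their proof uses generators and relations. It takes the relations among the inner faces and the degeneracies from the bar construction, establishes those involving the cyclic operator in four computations, and leaves the simplicial relations for the last face to the reader.

Symmetric $2$-traces are also known as shadows \cite{PS} and as trace functors \cite{K1,K2}. Under the last name the theorem is contained in the work of Kaledin. He builds a category $\Cc^\sharp$ cofibered over $\Lambda$, extends $F$ to $\Cc^\sharp$ by descent \cite[Lemma 2.5]{K2}, and composes the extension with a section determined by $A$ \cite[Section 3.3]{K3}. Related constructions use distributive laws \cite{BS}, lax codescent \cite{GLS}, coherence theorems for shadows \cite{MP}, or the Hochschild homology of bicategories \cite{HR}.

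In this paper we write down the operator $f^*$ for an arbitrary morphism $f$ of $\Lambda$ and prove $g^*f^*=(fg)^*$ in four lines (Theorem \ref{main}). This one identity replaces the whole list of simplicial and cyclic relations, and the last face needs no separate treatment. We use neither a presentation of $\Lambda$ nor any auxiliary category. The only result assumed is Mac Lane's coherence theorem for monoidal categories. The operators obtained are exactly those of \cite{HKS}, associators included.

The description of $\Lambda$ by periodic maps is standard \cite{FT,CC}, and splitting a rotation off a morphism of $\Lambda$ goes back to Connes \cite{C}. The closest earlier argument is Kaledin's, whose descent also amounts to cutting a circle and comparing different cuts. Our contribution is to observe that one can compose the resulting operators directly, with a single use of the naturality of the trace.

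\subsection{Motivation}

Let $A$ be an ordinary algebra, and place the factors of $a_0\ot\cdots\ot a_n$ on the circle $\mathbb{R}/(n+1)\Z$, with $a_i$ on the arc from $i-1$ to $i$. A morphism $f:[q]\to[n]$ of $\Lambda$ marks points $f(0),\dots,f(q)$ on this circle, and acts by multiplying the factors between consecutive marks:
\[
f^*(a_0\ot\cdots\ot a_n)=b_0\ot\cdots\ot b_q,\qquad b_j=a_{f(j-1)+1}\cdots a_{f(j)}.
\]
Here the indices of the $a_i$ are read modulo $n+1$, and an empty product is $1$. To compute $f^*$ one may \emph{rotate until $a_{f(q)}$ stands last, and then multiply in blocks}. Both steps make sense under a $2$-trace. To compose two such operators we move the rotation in the middle past the adjacent block multiplication, which is naturality, and merge the two block multiplications, which is associativity.

\section{Preliminaries}

This section fixes notation and contains nothing new.

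\subsection{(Co)cyclic objects}

The cyclic category $\Lambda$ has objects $[n]$, $n\ge0$. A morphism $[q]\to[n]$ is a nondecreasing map $f:\Z\to\Z$ such that
\[
f(j+q+1)=f(j)+n+1,
\]
two such maps being identified if they differ by a constant multiple of $n+1$. Morphisms compose as maps \cite[Definition 2.3]{CC}. A \emph{cyclic object} in a category $\Tc$ is a contravariant functor $\Lambda\to\Tc$, written $f\mapsto f^*$, and a \emph{cocyclic object} is a cyclic object in the opposite category $\Tc_{op}$.

The faces, degeneracies and cyclic operators of a cyclic object are the images of the following morphisms, where $0\le i\le n$:
\begin{itemize}
\item $d^i:[n-1]\to[n]$, the periodic extension of the increasing map $\{0,\dots,n-1\}\to\{0,\dots,n\}$ that omits $i$;
\item $s^i:[n+1]\to[n]$, the periodic extension of the nondecreasing surjection $\{0,\dots,n+1\}\to\{0,\dots,n\}$ that repeats $i$;
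\item $t:[n]\to[n]$, given by $t(j)=j-1$.
\end{itemize}
The usual simplicial and cyclic relations are equalities in $\Lambda$, such as $td^0=d^n$, so they hold in every cyclic object.

\subsection{Algebras and block multiplications}\label{blocks}

Let $(\Cc,\ot,1)$ be a monoidal category and let $A$ be an algebra in $\Cc$, with associative multiplication $\mu:A\ot A\to A$ and unit $u:1\to A$. We write $A^k$ for the $k$th tensor power bracketed from the left, with $A^0=1$.

By the coherence theorem \cite[VII.2]{ML}, the associativity and unit constraints determine a unique canonical isomorphism between any two bracketings of a list of objects, with copies of $1$ inserted at will. We suppress these isomorphisms. In particular, if $\Fa_{i,j}:A^i\ot A^j\to A^{i+j}$ is the canonical one, the product of $\alpha:A^i\to A^{i'}$ and $\beta:A^j\to A^{j'}$ is read as $\Fa_{i',j'}(\alpha\ot\beta)\Fa_{i,j}^{-1}$. This product is strictly associative and unital, and is compatible with composition.

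Define $\mu_k:A^k\to A$ by $\mu_0=u$ and $\mu_{k+1}=\mu(\mu_k\ot\Id)$, so that $\mu_1=\Id$ and $\mu_2=\mu$. The algebra axioms give $\mu(\mu_i\ot\mu_j)=\mu_{i+j}$ by induction on $j$. Induction on $k$ then gives the general associative law \cite[VII.3]{ML}:
\begin{equation}\label{assoc}
\mu_k(\mu_{i_1}\ot\cdots\ot\mu_{i_k})=\mu_{i_1+\cdots+i_k}.
\end{equation}
For a nondecreasing map $f:\Z\to\Z$ and integers $a\le b$ put
\[
\mu_f(a,b)=\mu_{f(a+1)-f(a)}\ot\cdots\ot\mu_{f(b)-f(b-1)}:\ A^{f(b)-f(a)}\longrightarrow A^{b-a},
\]
with $\mu_f(a,a)=\Id_1$. Thus $\mu_f(a,b)=\mu_f(a,c)\ot\mu_f(c,b)$ for $a\le c\le b$. If $g$ is also nondecreasing, then
\begin{equation}\label{chain}
\mu_g(a,b)\circ\mu_f(g(a),g(b))=\mu_{fg}(a,b).
\end{equation}
Indeed, for $b=a+1$ this is \eqref{assoc}, and in general it is the tensor product of $b-a$ such identities.

\section{2-traces and cyclic objects}

We treat algebras and covariant traces first. The other three cases follow by reversing arrows. Throughout, $\Tc$ is an arbitrary category.

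\subsection{Symmetric 2-traces}

In \cite{HKS} a $2$-trace is an object of the center $\Zc_\Cc Fun(\Cc,\Tc)$. Written out, the definition is as follows.

\begin{definition}
A \emph{$2$-trace} is a functor $F:\Cc\to\Tc$ together with isomorphisms $\iota_c(x):F(x\ot c)\to F(c\ot x)$, natural in $c$ and $x$, such that
\begin{equation}\label{hexagon}
\iota_{c\ot d}(x)=\iota_c(d\ot x)\circ\iota_d(x\ot c).
\end{equation}
It is \emph{symmetric} if $\iota_c(1)=\Id$ for every $c$.
\end{definition}

Following our convention, we read $\iota_{A^j}(A^i)$ as the automorphism $F(\Fa_{j,i})\,\iota_{A^j}(A^i)\,F(\Fa_{i,j}^{-1})$ of $F(A^{i+j})$. By naturality, the bracketing inside the two arguments of $\iota$ does not affect it.

\begin{definition}
Let $C_n(A)=F(A^{n+1})$ and $\tau_n=\iota_A(A^n)$. For a map $f$ representing a morphism $[q]\to[n]$ of $\Lambda$, set
\begin{equation}\label{formula}
f^*=F\big(\mu_f(-1,q)\big)\circ\tau_n^{\,n-f(q)}:\ C_n(A)\longrightarrow C_q(A).
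\end{equation}
\end{definition}

\begin{lemma}\label{rotation}
Let $\alpha:A^i\to A^{i'}$ and $\beta:A^j\to A^{j'}$, where $i+j=n+1$ and $i'+j'=q+1$. Then
\begin{equation}\label{exchange}
\tau_q^{\,j'}\circ F(\alpha\ot\beta)=F(\beta\ot\alpha)\circ\tau_n^{\,j}.
\end{equation}
If $F$ is symmetric, then $\tau_n^{n+1}=\Id$.
\end{lemma}

\begin{proof}
By \eqref{hexagon} the isomorphism $\iota_1(x)$ is idempotent, so it is the identity. Starting from this, induction using \eqref{hexagon} with $c=A$ and $d=A^j$ gives
\[
\tau_n^{\,j}=\iota_{A^j}(A^{n+1-j}),\qquad 0\le j\le n+1.
\]
So \eqref{exchange} is the naturality of $\iota$, and $\tau_n^{n+1}=\iota_{A^{n+1}}(1)$.
\end{proof}

\begin{theorem}[{\cite[Proposition 3.4]{HKS}}]\label{main}
Let $F:\Cc\to\Tc$ be a symmetric $2$-trace and $A$ an algebra in $\Cc$. Then \eqref{formula} makes $C_\bullet(A)$ a cyclic object in $\Tc$. Its cyclic operators are the $\tau_n$, and its faces and degeneracies on $C_n(A)$ are
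\begin{align*}
\delta_i&=F(\Id^{\ot i}\ot\mu\ot\Id^{\ot n-i-1})\quad(0\le i<n),\qquad \delta_n=\delta_0\tau_n,\\
\sigma_i&=F(\Id^{\ot i+1}\ot u\ot\Id^{\ot n-i})\quad(0\le i\le n).
\end{align*}
\end{theorem}

\begin{proof}
Adding $n+1$ to $f$ does not change $\mu_f$, and $\tau_n^{n+1}=\Id$. Hence $f^*$ depends only on the morphism that $f$ represents. Since $\mu_1=\Id$, identities act as identities.

Let $g:[p]\to[q]$ and $f:[q]\to[n]$. Choose the representative of $g$ for which $c=g(p)$ lies in $\{0,\dots,q\}$. Then
\begin{align*}
g^*f^*
&=F\big(\mu_g(-1,p)\big)\ \tau_q^{\,q-c}\ F\big(\mu_f(-1,c)\ot\mu_f(c,q)\big)\ \tau_n^{\,n-f(q)}\\
&=F\big(\mu_g(-1,p)\big)\ F\big(\mu_f(c,q)\ot\mu_f(-1,c)\big)\ \tau_n^{\,n-f(c)}\\
&=F\big(\mu_g(-1,p)\circ\mu_f(g(-1),g(p))\big)\ \tau_n^{\,n-fg(p)}\\
&=(fg)^*.
\end{align*}
The second equality is \eqref{exchange}, with $j'=q-c$ and $j=f(q)-f(c)$. The third holds because $\mu_f(c,q)=\mu_f(c-q-1,-1)$ by periodicity, and $c-q-1=g(-1)$. The fourth is \eqref{chain}. Thus $C_\bullet(A)$ is a cyclic object.

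It remains to read off the operators. Formula \eqref{formula} gives $t^*=\tau_n$. For $f=d^i$ with $i<n$, and for $f=s^i$, we have $f(q)=n$, so there is no rotation. The increments $f(j)-f(j-1)$, $0\le j\le q$, all equal $1$, except for a $2$ at $j=i$ in the first case and a $0$ at $j=i+1$ in the second. This gives $\delta_i$ and $\sigma_i$. Finally, $\delta_n=(td^0)^*=\delta_0\tau_n$.
\end{proof}

\begin{remark}
Without symmetry the same computation gives a paracyclic object, that is, a functor on the periodic maps themselves, with no identifications. We only have to justify the choice of $g$. Taking $\alpha=\Id_1$ in \eqref{exchange} shows that $\tau_q^{q+1}f^*=f^*\tau_n^{n+1}$. Subtracting $q+1$ from $g$ therefore multiplies both $g^*f^*$ and $(fg)^*$ on the right by the same isomorphism $\tau_n^{n+1}$.
\end{remark}

\subsubsection{Coalgebras and contravariant functors}

Let $\Cc_{op}$ be $\Cc$ with its arrows reversed and the order of tensor factors unchanged. Its algebras are the counital coassociative coalgebras of $\Cc$, and conversely. A \emph{symmetric $2$-contratrace} on $\Cc$ is a symmetric $2$-trace on $\Cc_{op}$.

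\begin{proposition}[{\cite[Propositions 3.5, 3.8 and 3.9]{HKS}}]\label{duals}
Let $A$ be an algebra and $C$ a coalgebra in $\Cc$.
\begin{enumerate}
\item If $F$ is a symmetric $2$-trace, then $F(C^{\bullet+1})$ is a cocyclic object, with cyclic operators $\iota_C(C^n)^{-1}$.
\item If $F$ is a symmetric $2$-contratrace, then $F(C^{\bullet+1})$ is a cyclic object and $F(A^{\bullet+1})$ is a cocyclic object.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), view $\iota_c(x)^{-1}$ as an arrow $F(x\ot c)\to F(c\ot x)$ of $\Tc_{op}$. These arrows are natural, and inverting \eqref{hexagon} and the symmetry condition shows that they make $F:\Cc_{op}\to\Tc_{op}$ a symmetric $2$-trace. Apply Theorem \ref{main} to the algebra $C$ of $\Cc_{op}$. Part (2) consists of Theorem \ref{main} and part (1) for the category $\Cc_{op}$.
\end{proof}

This completes the proof of the theorem in all four forms. The rest of the paper follows \cite{HKS} in describing how the traces arise.

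\subsection{Stable central pairs}

Let $\Mc$ be a $\Cc$-bimodule category. We suppress its constraints and write products and actions by juxtaposition. A \emph{central pair} $(G,M)$ consists of
\begin{itemize}
\item a functor $G:\Mc\to\Tc$ with natural isomorphisms $\iota^G_c(y):G(yc)\to G(cy)$ such that $\iota^G_{cd}(y)=\iota^G_c(dy)\,\iota^G_d(yc)$;
\item an object $M\in\Mc$ with natural isomorphisms $\iota^M_c:cM\to Mc$ such that $\iota^M_{cd}=(\iota^M_c\,d)(c\,\iota^M_d)$.
\end{itemize}
The pair is \emph{stable} if $G(\iota^M_c)\,\iota^G_c(M)=\Id$ for all $c$.

\begin{lemma}[{\cite[Lemma 3.12]{HKS}}]\label{pair}
For a central pair $(G,M)$, the functor $F(x)=G(Mx)$ is a $2$-trace with $\iota_c(x)=G(\iota^M_c\,x)\,\iota^G_c(Mx)$. It is symmetric if the pair is stable.
\end{lemma}

\begin{proof}
The naturality of $\iota^G_c$ with respect to $\iota^M_d\,x$ gives
\begin{align*}
\iota_c(dx)\,\iota_d(xc)
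&=G(\iota^M_c\,dx)\ G(c\,\iota^M_d\,x)\ \iota^G_c(dMx)\ \iota^G_d(Mxc)\\
&=G(\iota^M_{cd}\,x)\ \iota^G_{cd}(Mx)=\iota_{cd}(x).
\end{align*}
Stability is the equation $\iota_c(1)=\Id$.
\end{proof}

For a stable pair, then, $G(MA^{\bullet+1})$ is cyclic and $G(MC^{\bullet+1})$ is cocyclic. Applying the lemma to $\Cc_{op}$ and $\Mc_{op}$ gives the statement for stable central contrapairs, in which the two conclusions are interchanged.

\section{Left modules over a Hopf algebra}

As an example we take $\Cc$ to be the category of left modules over a Hopf algebra $H$, over a field $k$, with invertible antipode $S$. Let $M$ be a stable anti-Yetter--Drinfeld module, that is, a left module and right comodule satisfying
\[
(hm)\ns{0}\ot(hm)\ns{1}=h\ps{2}m\ns{0}\ot h\ps{3}m\ns{1}S(h\ps{1}),\qquad m\ns{1}m\ns{0}=m.
\]
Write $V^\#$ for the module $V$ with its action twisted by $S^2$. Let $\Mc$ be $\Cc$ with the actions $V\cdot Y\cdot W=V^\#\ot Y\ot W$, and let $G(Y)=k\ot_HY$.

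\begin{proposition}
The pair $(G,M)$ is a stable central pair.
\end{proposition}

\begin{proof}
The space $G(Y\ot V)$ is the quotient of $Y\ot V$ by the relations
\begin{equation}\label{coinv}
[hy\ot v]=[y\ot S(h)v].
\end{equation}
These hold in $G(Y\ot V)$ because $hy\ot v=h\ps{1}\cdot(y\ot S(h\ps{2})v)$, and they imply $[h\ps{1}y\ot h\ps{2}v]=\varepsilon(h)[y\ot v]$. For $V^\#\ot Y$ they read $[S(h)v\ot y]=[v\ot hy]$, once $h$ is replaced by $S^{-1}(h)$. Hence the flip induces natural isomorphisms $\iota^G_V(Y)$. Flipping two factors in turn is the same as flipping them together, so $G$ is central.

Put $\iota^M_V(v\ot m)=m\ns{0}\ot m\ns{1}v$. This map is natural in $V$, has inverse $m\ot v\mapsto S(m\ns{1})v\ot m\ns{0}$, and satisfies the centrality condition by coassociativity. It is $H$-linear because
\begin{align*}
\iota^M_V\big(S^2(h\ps{1})v\ot h\ps{2}m\big)
&=h\ps{3}m\ns{0}\ot h\ps{4}m\ns{1}S(h\ps{2})S^2(h\ps{1})v\\
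&=h\ps{1}m\ns{0}\ot h\ps{2}m\ns{1}v.
\end{align*}
Finally, by \eqref{coinv} the inverse of $G(\iota^M_V)\,\iota^G_V(M)$ sends $[m\ot v]$ to
\[
[m\ns{0}\ot S(m\ns{1})v]=[m\ns{1}m\ns{0}\ot v]=[m\ot v].\qedhere
\]
\end{proof}

For a module algebra $A$ and a module coalgebra $C$ we obtain a cyclic module $k\ot_H(M\ot A^{\bullet+1})$ and a cocyclic module $k\ot_H(M\ot C^{\bullet+1})$, with cyclic operators
\begin{align*}
\tau_n[m\ot a_0\ot\cdots\ot a_n]&=[m\ns{0}\ot m\ns{1}a_n\ot a_0\ot\cdots\ot a_{n-1}],\\
\tau_n[m\ot c_0\ot\cdots\ot c_n]&=[m\ns{0}\ot c_1\ot\cdots\ot c_n\ot S(m\ns{1})c_0].
\end{align*}
Their linear duals are the modules that \cite[Section 4.2]{HKS} attaches to the contratrace $\Hom_H(M\ot-,k)$.

\begin{thebibliography}{HKRS}

\bibitem[BS]{BS} G. B\"ohm and D. \c{S}tefan, \emph{(Co)cyclic (co)homology of bialgebroids: an approach via (co)monads}, Comm. Math. Phys. \textbf{282} (2008), 239--286.

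\bibitem[C]{C} A. Connes, \emph{Cohomologie cyclique et foncteurs $\mathrm{Ext}^n$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 953--958.

\bibitem[CC]{CC} A. Connes and C. Consani, \emph{Cyclic structures and the topos of simplicial sets}, arXiv:1309.0394.

\bibitem[CM]{CM} A. Connes and H. Moscovici, \emph{Hopf algebras, cyclic cohomology and the transverse index theorem}, Comm. Math. Phys. \textbf{198} (1998), 199--246.

\bibitem[FT]{FT} B. Feigin and B. Tsygan, \emph{Additive $K$-theory}, in: $K$-theory, Arithmetic and Geometry, Lecture Notes in Math. 1289, Springer, 1987.

\bibitem[GLS]{GLS} R. Garner, S. Lack and P. Slevin, \emph{Hochschild homology, lax codescent, and duplicial structure}, arXiv:1510.08925.

\bibitem[HKRS]{HKRS} P. M. Hajac, M. Khalkhali, B. Rangipour and Y. Sommerh\"auser, \emph{Hopf-cyclic homology and cohomology with coefficients}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 667--672.

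\bibitem[HKS]{HKS} M. Hassanzadeh, M. Khalkhali and I. Shapiro, \emph{Monoidal categories, 2-traces, and cyclic cohomology}, arXiv:1602.05441.

\bibitem[HR]{HR} K. Hess and N. Rasekh, \emph{Shadows are bicategorical traces}, arXiv:2109.02144.

\bibitem[K1]{K1} D. Kaledin, \emph{Cyclic homology with coefficients}, arXiv:math/0702068.

\bibitem[K2]{K2} D. Kaledin, \emph{Trace theories and localization}, arXiv:1308.3743.

\bibitem[K3]{K3} D. Kaledin, \emph{Hochschild--Witt complex}, arXiv:1604.01588.

\bibitem[ML]{ML} S. Mac Lane, \emph{Categories for the Working Mathematician}, 2nd ed., Springer, 1998.

\bibitem[MP]{MP} C. Malkiewich and K. Ponto, \emph{Coherence for bicategories, lax functors, and shadows}, arXiv:2109.01249.

\bibitem[PS]{PS} K. Ponto and M. Shulman, \emph{Shadows and traces in bicategories}, J. Homotopy Relat. Struct. \textbf{8} (2013), 151--200.

\end{thebibliography}

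\end{document}
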